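\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\spec}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
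\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reach}{\to^{*}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\Cell}{Cell}

\title{The Cost of Composing Stochastic Chemical Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Chemical Reaction Network (CRN) can safely pass its output to another CRN if it is \emph{output-oblivious}, meaning that it never consumes that output. Chugg, Hashemi and Condon asked whether a CRN without this property can be repaired so that composition becomes possible. We prove that no method of repair is efficient. There are a fixed CRN with four reactions and CRNs of size $O(n)$ such that every CRN stably computing the composition of their functions has at least $2^n$ species, whatever its reactions and leaders. We then determine the worst-case cost of making a CRN with $s$ species output-oblivious, when its function allows this: it is $2^{\Theta(s)}$ species. Finally, we show that the number of species needed to compute a minimum of linear functions output-obliviously equals the number of inequalities in its smallest linear program, up to an additive term linear in the number of inputs. As a consequence, minimum-cost perfect matching has CRNs of polynomial size, but its output-oblivious CRNs need exponentially many species.
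\end{abstract}

\section{Introduction}

Stochastic Chemical Reaction Networks (CRNs) serve as a programming language for molecular systems, and are closely related to population protocols and Petri nets. A CRN \emph{stably computes} a function if, whichever reactions have occurred so far, it can still reach the correct output and keep it. The stably computable functions are the semilinear ones~\cite{AAER07,CDS14}, and this class is closed under composition. The CRNs themselves are harder to compose. For example, the reactions $X_2\to Y$ and $X_1+Y\to\emptyset$ compute the truncated difference $\max(x_2-x_1,0)$. If a second CRN takes $Y$ as its input, it may use up copies of $Y$ that should have been cancelled, and then give a wrong answer.

The problem disappears when the first CRN is \emph{output-oblivious}, that is, when its output species is never a reactant. The two CRNs can then be run side by side, and their sizes add. Chugg, Hashemi and Condon~\cite{CHC18} characterized the two-input functions that have output-oblivious CRNs. Severson, Haley and Doty~\cite{SHD19} did so for any number of inputs, Hashemi, Chugg and Condon~\cite{HCC20} for leaderless CRNs, and Chalk et al.~\cite{CKRS18} for continuous CRNs. Functions outside these classes can be handled in \emph{diff-representation}, where a number is the difference of two counts~\cite{CDS14}.

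All of these results build a new CRN from a description of the function. A designer of a large system starts from something else, namely working CRNs for its parts, and wants the whole to be not much larger than those parts. Chugg et al.\ close their paper by asking whether a CRN that is not output-oblivious can be ``repaired'' so that it composes. Since the composed function always has some CRN, the substance of the question is quantitative: how many species does a repair cost?

There were reasons to hope that the cost is small. Boolean combinations of threshold and remainder predicates have population protocols of polynomial size~\cite{BEGHJ20}. A CRN that composes correctly by concatenation can be made output-oblivious just by deleting reactions~\cite{CKRS18,SHD19}. Earlier lower bounds on size concern particular tasks, such as deciding a threshold~\cite{BEJ18,CEL23} or producing a given count~\cite{LDS23}. We know of none for composition or for output-obliviousness.

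\subsection{Our Results}

We show that repair has exponential cost. The \emph{size} of a CRN is its number of species plus the total number of molecules written in its reactions. Our lower bounds count species alone. They hold for any number of reactions, of any order, and for any initial supply of leaders.

The first theorem applies to every possible method of composition.

\begin{theorem}\label{thm:composition}
There is a CRN with four reactions that stably computes a function $\sub:\N^3\to\N^3$, and for each $n\ge1$ there is an output-oblivious CRN of size $O(n)$ that stably computes a function $h:\N^3\to\N$, with the following property. Every CRN that stably computes $h\circ\sub$ has at least $2^n$ species, and every output-oblivious one has at least $2^{2^n}$ species.
\end{theorem}

The upstream CRN performs a single subtraction. Its reactions are
\[
X_1\to Y_1+K,\qquad X_2\to Y_2,\qquad K+Y_2\to\emptyset,\qquad X_3\to Y_3,
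\]
so $\sub(x_1,x_2,x_3)=(x_1,\max(x_2-x_1,0),x_3)$. The downstream function is $h=h_N$ with $N=2^{2^n}$, where
\begin{equation}\label{eq:h}
h_N(x_1,x_2,x_3)=\begin{cases}
0, & x_1+x_2<N,\\
x_1x_3, & x_1+x_2=N,\\
Nx_3, & x_1+x_2>N.
\end{cases}
\end{equation}
As a function of $x_3$, $h_N$ has $N+1$ different slopes. These occur at pairwise incomparable values of $(x_1,x_2)$, so a CRN that reads its input one molecule at a time meets at most three of them. The subtraction lines all the slopes up: $(h_N\circ\sub)(x_1,N,x_3)=\mu_N(x_1,x_3)$, where
\[
\mu_N(x_1,x_2)=\min(x_1,N)\cdot x_2 .
\]
A CRN can never be sure that it has seen all its input, so it may have to commit to each slope in turn. We show that each slope then needs its own \emph{set} of species. If output cannot be withdrawn, each slope needs its own \emph{dimension} of the configuration space.

Theorem~\ref{thm:composition} also shows that converting a CRN to diff-representation has exponential cost (Remark~\ref{rem:diff}). If the downstream CRN may have reactions of high order, then it needs only a constant number of species, and the blow-up is not bounded by any function of the species counts (Remark~\ref{rem:unbounded}).

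Next we consider a single CRN whose function is output-oblivious, meaning that some output-oblivious CRN computes it. The natural repair is to find such a CRN, and we determine its worst-case cost.

\begin{theorem}\label{thm:repair}
If an output-oblivious function $f:\N^k\to\N$ is stably computed by a CRN with $s$ species, then it is stably computed by an output-oblivious CRN with $O(s^24^s)$ species. On the other hand, for each $m\ge1$ there is an output-oblivious function $f:\N^2\to\N$ that has a CRN of size $O(m)$, but no output-oblivious CRN with fewer than $2^m$ species.
\end{theorem}

The third theorem identifies the resource that the species of an output-oblivious CRN provide. On large inputs, every output-oblivious function is within a constant of a \emph{min-linear} function $g$, a minimum of finitely many linear functions~\cite{SHD19}. We call $g$ its \emph{scaling limit}. Let $\lp(g)$ be the least number of inequalities in a linear program whose objective depends linearly on $\bx$ and whose optimal value is $g(\bx)$. Section~\ref{sec:functions} has the precise definitions.

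\begin{theorem}\label{thm:lp}
Let $g$ be a min-linear function of $k$ variables. Every output-oblivious CRN that stably computes a function with scaling limit $g$ has at least $\lp(g)$ species. The function $\lfloor g\rfloor$ is stably computed by a leaderless output-oblivious CRN with $\lp(g)+k+2$ species.
\end{theorem}

Lower bounds on extended formulations of polytopes therefore transfer to CRNs. Rothvoss's theorem~\cite{Rot17} gives a natural example in which all coefficients are $0$ or $1$.

\begin{corollary}\label{cor:matching}
For even $m$, consider the function that maps edge costs on the complete graph $K_m$ to the minimum cost of a perfect matching. It is output-oblivious and has a CRN of size $O(m^3)$. Every output-oblivious CRN for it has $2^{\Omega(m)}$ species.
\end{corollary}

All our lower bounds for output-oblivious CRNs hold more generally for CRNs whose output count never exceeds the function value. The output-oblivious CRNs built for Theorems~\ref{thm:repair} and~\ref{thm:lp} may have many reactions of high order, so those two upper bounds concern species only. The CRNs of small \emph{size} above have at most five reactants per reaction, and the usual reversible binding steps (see~\cite{SHD19}) make them bimolecular at a constant-factor cost.

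Our main tool is a pumping lemma. Pumping between stable configurations with Dickson's Lemma goes back to Angluin, Aspnes and Eisenstat~\cite{AAE06}, and it was used for lower bounds on states in~\cite{CEL23}. Replaying an execution to force excess output is the argument of~\cite{CHC18,SHD19}. What we add is to keep many pumps available within one execution and to study their supports and linear relations. Our doubly exponential counter is that of Mayr and Meyer~\cite{MM82}, which Blondin, Esparza and Jaax~\cite{BEJ18} brought to population protocols. The linear program in the proof of Theorem~\ref{thm:lp} is modelled on Yannakakis's factorization theorem~\cite{Yan91}. Hertrich and Loho~\cite{HL24} proved an analogous lower bound for monotone neural networks, by an induction over the neurons that has no counterpart for CRNs.

Section~\ref{sec:prelims} gives definitions and the pumping lemma. Section~\ref{sec:upper} contains the constructions, and Section~\ref{sec:lower} proves the lower bounds and completes the proofs of the theorems.

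\section{Preliminaries}\label{sec:prelims}

Vectors are compared coordinatewise. We write $\supp\bv$ for the set of nonzero coordinates of $\bv$, $\be_i$ for a unit vector, and $\one$ for the all-ones vector. We use Dickson's Lemma~\cite{Dic13} in two forms: every infinite sequence in $\N^d$ has an infinite nondecreasing subsequence, and every subset of $\N^d$ has finitely many minimal elements.

\subsection{Chemical Reaction Networks (CRNs)}

A CRN has a finite set $\spec$ of species and a finite set of reactions. A \emph{configuration} is a vector in $\N^\spec$, also written as a sum of species. A \emph{reaction} $\mathbf{s}\to\mathbf{t}$ is a pair of distinct configurations. It is applicable to $\bc$ if $\bc\ge\mathbf{s}$, and it then yields $\bc-\mathbf{s}+\mathbf{t}$. We write $\bc\reach\bc'$ if some sequence of reactions leads from $\bc$ to $\bc'$. This relation is \emph{additive}: $\bc\reach\bc'$ implies $\bc+\bz\reach\bc'+\bz$ for all $\bz\in\N^\spec$. A configuration is \emph{terminal} if no reaction is applicable to it.

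\medskip\noindent\textbf{Stable computation.}
To compute a function $f:\N^k\to\N$, a CRN has input species $X_1,\dots,X_k$, an output species $Y$, and a fixed \emph{initial context} $\sigma\in\N^\spec$. We identify $\bx\in\N^k$ with the configuration $\sum_i x_iX_i$, and say that $\bc$ is \emph{reachable on input} $\bx$ if $\sigma+\bx\reach\bc$. In our constructions $\sigma$ is either a single \emph{leader} $L$ or, in the \emph{leaderless} case, $\zero$. In our lower bounds it is arbitrary.

A configuration $\bc$ is \emph{stable} if $\bc\reach\bc'$ implies $\bc'(Y)=\bc(Y)$. The CRN \emph{stably computes} $f$ if, from every configuration reachable on input $\bx$, it can reach a stable configuration with $f(\bx)$ copies of $Y$. Functions with several outputs are treated in the same way. We use three immediate facts.
\begin{itemize}
\item If $\bc'$ is stable and $\bc\le\bc'$, then $\bc$ is stable, by additivity.
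\item A stable configuration reachable on input $\bx$ has $f(\bx)$ copies of $Y$.
\item If one configuration is reachable on both inputs $\bx$ and $\bx'$, then $f(\bx)=f(\bx')$.
\end{itemize}

\medskip\noindent\textbf{Output-oblivious and non-overshooting CRNs.}
A CRN is \emph{output-oblivious} if $Y$ is not a reactant of any reaction. A function is output-oblivious if such a CRN, with a leader, stably computes it. A CRN that stably computes $f$ is \emph{non-overshooting} if $\bc(Y)\le f(\bx)$ whenever $\bc$ is reachable on input $\bx$. Output-oblivious CRNs are non-overshooting, and so are the output-monotonic CRNs of~\cite{CHC18}.

\subsection{Min-Linear Functions, Cells, and Linear Programs}\label{sec:functions}

A function $g:\R_{\ge0}^k\to\R_{\ge0}$ is \emph{min-linear} if it is the minimum of finitely many functions $\bx\mapsto\ba\cdot\bx$ with $\ba\in\Q_{\ge0}^k$. A \emph{piece} of $g$ is a vector $\ba$ such that $g(\bx)=\ba\cdot\bx$ on a set with nonempty interior. Let $A(g)$ be the set of pieces. Then $g(\bx)=\min_{\ba\in A(g)}\ba\cdot\bx$, and each piece is the unique minimizer on a nonempty open cone.

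\begin{definition}
A function $f:\N^k\to\N$ has \emph{scaling limit} $g$, where $g$ is min-linear, if for some $T$ the difference $f-g$ is bounded on $\{\bx\in\N^k:\bx\ge T\one\}$.
\end{definition}

\begin{definition}
For min-linear $g$, $\lp(g)$ is the least $r$ for which there are a polyhedron $W$, defined by $r$ rational linear inequalities and any number of rational linear equations, and a rational linear map $\pi$ into $\R^k$, such that $g(\bx)=\min_{\bw\in W}\pi(\bw)\cdot\bx$ for all $\bx\in\R^k_{\ge0}$.
\end{definition}

Given an integer $T\ge1$ and $\bu\in\{0,\dots,T\}^k$, let
\[
\Cell(\bu)=\{\bx\in\N^k:\min(x_i,T)=u_i\text{ for all }i\},\qquad I(\bu)=\{i:u_i=T\}.
\]
The next lemma restates the characterization of Severson et al.~\cite{SHD19}. We derive it from their theorem in Appendix~\ref{app:cells}.

\begin{lemma}\label{lem:cells}
Let $f:\N^k\to\N$ be output-oblivious. Then $f$ is nondecreasing, and there are integers $T,P\ge1$ with the following property. On each $\Cell(\bu)$, $f$ is the minimum of finitely many functions
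\begin{equation}\label{eq:quilt}
\bx\mapsto\boldsymbol\gamma\cdot\bx+\beta(\bx\bmod P),
\end{equation}
where $\boldsymbol\gamma\in\Q_{\ge0}^k$, $\supp\boldsymbol\gamma\subseteq I(\bu)$, and $\beta$ takes rational values. Let $g_\bu$ be the minimum of their linear parts $\boldsymbol\gamma\cdot\bx$. Then $f-g_\bu$ is bounded on $\Cell(\bu)$, and $\bu\le\bu'$ implies $g_\bu\le g_{\bu'}$.
\end{lemma}

In particular, $f$ has scaling limit $g_{T\one}$.

\subsection{Pumps}

We feed a CRN its input in stages. At stage $j$ we add a vector $\bd_j$, and then add copies of a vector $\bp_j$ until the CRN shows a repeatable behaviour. The net effect $\bv_j$ of one repetition is the \emph{pump} of stage $j$. The lemma says that extra repetitions at early stages do not disturb the later stages.

\begin{lemma}[Pumping Lemma]\label{lem:pump}
Let $\C$ stably compute $f:\N^k\to\N$, and let $\bd_1,\dots,\bd_J$ and $\bp_1,\dots,\bp_J$ be vectors in $\N^k$. Put $\bb_0=\zero$. For $1\le j\le J$ there are an input $\bb_j$, a positive integer multiple $\bq_j$ of $\bp_j$, and configurations $\bc_j,\bv_j$ such that:
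\begin{enumerate}
\item[(P1)] $\bb_j=\bb_{j-1}+\bd_j+t\bp_j$ for some $t\in\N$.
\item[(P2)] For all $n_1,\dots,n_j\in\N$, the configuration $\bc_j+\sum_{i\le j}n_i\bv_i$ is reachable on input $\bb_j+\sum_{i\le j}n_i\bq_i$.
\item[(P3)] If $i\le j$ and $\supp\bv_i\subseteq\supp\bv_j$, then for all $m,n\in\N$,
\[
f(\bb_j+m\bq_i+n\bq_j)=f(\bb_j)+m\,\bv_i(Y)+n\,\bv_j(Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bc_0=\sigma$, and suppose that the stages before $j$ have been defined. Let $\bo_0$ be a stable configuration reachable from $\bc_{j-1}+\bd_j$, and let $\bo_{t+1}$ be a stable configuration reachable from $\bo_t+\bp_j$. These exist because, by additivity, each starting configuration is reachable on some input. By Dickson's Lemma there are $t_1<t_2<\cdots$ with $\bo_{t_1}\le\bo_{t_2}\le\cdots$. Passing to a further subsequence, we may assume that the count of each species is either constant or strictly increasing. Define
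\[
\bc_j=\bo_{t_1},\qquad \bv_j=\bo_{t_2}-\bo_{t_1},\qquad \bq_j=(t_2-t_1)\bp_j,\qquad \bb_j=\bb_{j-1}+\bd_j+t_1\bp_j.
\]
Then (P1) holds, and
\[
\bc_{j-1}+(\bb_j-\bb_{j-1})\reach\bc_j,\qquad \bc_j+\bq_j\reach\bc_j+\bv_j.
\]
To obtain (P2), use (P2) for stage $j-1$, then the first of these executions once, and then the second $n_j$ times.

The species in $\supp\bv_j$ are those whose counts grow without bound along the subsequence. So if $\supp\bv_i\subseteq\supp\bv_j$, the configuration $\bc_j+m\bv_i+n\bv_j$ lies below some $\bo_{t_l}$ and is stable. By (P2) it is reachable on input $\bb_j+m\bq_i+n\bq_j$, so its count of $Y$ is the value of $f$ there. Since $\bc_j(Y)=f(\bb_j)$, this is (P3).
\end{proof}

\section{Proof of the Upper Bounds}\label{sec:upper}

This section provides all the CRNs promised in the introduction. Lemma~\ref{lem:downstream} gives the downstream CRN of Theorem~\ref{thm:composition}. Lemmas~\ref{lem:repair} and~\ref{lem:lp-upper} give the output-oblivious CRNs of Theorems~\ref{thm:repair} and~\ref{thm:lp}. Lemmas~\ref{lem:mu-upper} and~\ref{lem:matching-upper} give small CRNs that consume their output.

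\subsection{The Downstream CRN}

Let $N=2^{2^n}$. We use the following result of Mayr and Meyer~\cite[Section~6, Lemmas 6 and 8]{MM82}, in the form stated in~\cite{BEJ18}.

\begin{lemma}[\cite{MM82}]\label{lem:MM}
For each $n\ge1$ there is a CRN $\M_n$ with $O(n)$ species and reactions, and at most five molecules on each side of a reaction, in which the reverse of every reaction is also a reaction. It has species $S,F,C,B$ such that a configuration containing $F$ is reachable from $S+C$ if and only if it equals $F+C+N\cdot B$.
\end{lemma}

We use $\M_n$ as a counter. For $0\le j\le N$, say that $\M_n$ \emph{holds} $j$ if its configuration is reachable from $F+C+jB$. Its own reactions preserve this property. Adding a copy of $B$ to a counter that holds $j<N$ gives one that holds $j+1$.

\begin{lemma}\label{lem:counter}
\begin{enumerate}
\item[(a)] A counter that holds $N$ can reach $S+C$.
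\item[(b)] If a counter holds $j\le N$ and contains $S+C$, then $j=N$ and its configuration is exactly $S+C$.
\item[(c)] No reaction of $\M_n$ is applicable to $jB$ for $0\le j\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from reversibility. For (b), let the configuration be $S+C+\bz$. Then
\[
S+C\reach F+C+NB\reach S+C+\bz+(N-j)B\reach F+C+NB+\bz+(N-j)B,
\]
so $\bz+(N-j)B=\zero$ by Lemma~\ref{lem:MM}. For (c), such a reaction would lead from $F+C+NB$ to a different configuration containing $F$, contrary to Lemma~\ref{lem:MM}.
\end{proof}

\begin{lemma}\label{lem:downstream}
For $N=2^{2^n}$, the function $h_N$ of \eqref{eq:h} is stably computed by an output-oblivious CRN $\D_n$ of size $O(n)$.
\end{lemma}

\begin{proof}
The CRN first selects $N$ copies of $X_1$ and $X_2$ in total, and turns them into markers. For each copy of $X_3$ it then makes a pass over the markers, using a counter to confirm that the pass is complete.

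Take two disjoint copies of $\M_n$: a \emph{generator}, whose species carry bars, and a counter. Add the following \emph{control reactions}, where $i\in\{1,2\}$. The first group selects the markers:
\begin{align}
L&\to\bar S+\bar C+F+C+P_0,\label{r:init}\\
\bar F+\bar C&\to G,\label{r:gen}\\
G+\bar B+X_i&\to G+M_i+B,\label{r:select}\\
P_0+S+C&\to P_1+H+F+C.\label{r:ready}
\end{align}
The second group performs one \emph{round} for each copy of $X_3$:
\begin{align}
P_1+X_3&\to P_2,\label{r:start}\\
P_2+M_1&\to P_2+M_1'+B+Y,\label{r:y}\\
P_2+M_2&\to P_2+M_2'+B+Z,\label{r:z}\\
P_2+S+C&\to P_3+F+C,\label{r:turn}\\
P_3+M_i'&\to P_3+M_i+B,\label{r:back}\\
P_3+S+C&\to P_1+F+C.\label{r:end}
\end{align}
The last reaction releases the reserve species $Z$ if some input was left unselected:
\begin{equation}
H+X_i+Z\to H+X_i+Y.\label{r:over}
\end{equation}
This CRN has size $O(n)$, and $Y$ is never a reactant.

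After \eqref{r:init}, reaction \eqref{r:gen} can be enabled and occurs at most once. By Lemma~\ref{lem:MM} it leaves exactly $N$ copies of $\bar B$ in the generator, and by Lemma~\ref{lem:counter}(c) the generator then stays idle. Exactly one of $P_0,\dots,P_3$ is present, and we call it the \emph{phase}. The following invariant holds, where the markers are the copies of $M_i$ and $M_i'$.
\begin{itemize}
\item In phase $P_0$, the counter holds the number of times that \eqref{r:select} has occurred, which is at most $N$.
\item In all other phases there are exactly $N$ markers and no $\bar B$.
\item In phase $P_1$, all markers are unprimed and the counter holds $0$.
\item In phase $P_2$, the counter holds the number of primed markers. In phase $P_3$, it holds the number of unprimed markers.
\end{itemize}
Indeed, reactions \eqref{r:select}, \eqref{r:y}, \eqref{r:z} and \eqref{r:back} each add one $B$. By Lemma~\ref{lem:counter}(b), reactions \eqref{r:ready}, \eqref{r:turn} and \eqref{r:end} occur only when the counter holds $N$, and they reset it to $F+C$.

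It follows that, on a given input, the number of control reactions in an execution is bounded. So from any reachable configuration we can reach one after which no control reaction can ever occur. This configuration is stable, and we now compute its output.

If $x_1+x_2<N$, then \eqref{r:ready} never occurs and the output is $0$. Otherwise $N$ markers have been selected, and \eqref{r:ready} has occurred, by Lemma~\ref{lem:counter}(a). The phase is not $P_2$ or $P_3$, since in those phases either a marker can be moved or the counter holds $N$. So the phase is $P_1$, and all $x_3$ rounds are complete. If $a$ markers came from $X_1$, the rounds have produced $ax_3$ copies of $Y$ and $(N-a)x_3$ copies of $Z$.

If $x_1+x_2=N$, then $a=x_1$. No $X_1$ or $X_2$ remained when $H$ appeared, so \eqref{r:over} never occurred and the output is $x_1x_3$. If $x_1+x_2>N$, then some $X_1$ or $X_2$ remains, so every $Z$ has been converted and the output is $Nx_3$.
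\end{proof}

\subsection{Making a CRN Output-Oblivious}

Fix an output-oblivious function $f:\N^k\to\N$ and a CRN with $s$ species, not necessarily output-oblivious, that stably computes it. Let $T$, $P$ and $g_\bu$ be as in Lemma~\ref{lem:cells}. The number of cells may be enormous compared with $s$. We first show that an increasing sequence of inputs meets only a limited number of pieces. Put $R=(k+1)2^s$.

\begin{lemma}\label{lem:chain}
Along any chain $\bu^{1}\le\bu^{2}\le\cdots$ in $\{0,\dots,T\}^k$, the functions $g_{\bu^{l}}$ have at most $R$ distinct pieces in total, and at most $R$ of these functions are distinct.
\end{lemma}

\begin{proof}
The set $I(\bu^l)$ takes at most $k+1$ values along the chain. Fix one value $I$. We show that the corresponding functions have at most $2^s$ distinct pieces.

List these pieces as $\ba_1,\dots,\ba_J$. Choose members $\bu_j$ of the chain with $I(\bu_j)=I$ and $\ba_j\in A(g_{\bu_j})$, and order the list so that $\bu_1\le\dots\le\bu_J$. All the pieces are supported on $I$. We can therefore choose $\bp_j\in\N^k$, supported on $I$, such that $\ba_j$ is the unique minimizer in $A(g_{\bu_j})$ at $\bp_j$, and the numbers $\ba_1\cdot\bp_j,\dots,\ba_J\cdot\bp_j$ are distinct. This only requires avoiding finitely many hyperplanes within an open cone.

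Apply the Pumping Lemma with these $\bp_j$ and with $\bd_j=\bu_j-\bu_{j-1}$, where $\bu_0=\zero$. By (P1), every input $\bb_j+m\bq_i+n\bq_j$ lies in $\Cell(\bu_j)$, where $f-g_{\bu_j}$ is bounded. Taking $i=j$ in (P3) and letting $n\to\infty$ gives $\bv_j(Y)=\ba_j\cdot\bq_j$.

Suppose that $\supp\bv_i=\supp\bv_j$ for some $i<j$. Apply (P3) to the pair $(t,tn)$, divide by $t$, and let $t\to\infty$. This gives
\[
g_{\bu_j}(\bq_i+n\bq_j)=\ba_i\cdot\bq_i+n\,\ba_j\cdot\bq_j\qquad\text{for all }n\in\N.
\]
For large $n$ the left side equals $\ba_j\cdot(\bq_i+n\bq_j)$. Hence $\ba_j\cdot\bq_i=\ba_i\cdot\bq_i$, contrary to the choice of $\bp_i$. So the supports are distinct, and $J\le2^s$.

For the second statement, recall that the functions $g_{\bu^l}$ are nondecreasing in $l$. Whenever the function changes, some piece of the old function is smaller than the new function at some point. That vector is not a piece of any later function. So each change permanently removes one of at most $R$ pieces, and the last function still has a piece.
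\end{proof}

\begin{lemma}\label{lem:repair}
The function $f$ is stably computed by an output-oblivious CRN with a leader and $O(s^24^s)$ species.
\end{lemma}

\begin{proof}
Throughout the proof, $\bx$ denotes the input consumed so far and $y$ the output produced so far. The CRN stores by how much each current piece exceeds $y$, and it releases output when these surpluses show that this is safe.

\medskip\noindent\textbf{Surplus vectors.}
Choose $K\in\N$ with $|f-g_\bu|\le K$ on $\Cell(\bu)$ for every $\bu$. For a min-linear function $g$, define
\[
\br_g(\bx,y)=\bigl((\ba\cdot\bx-y+K)_{\ba\in A(g)},\ \bx\bigr).
\]
Suppose that $\boldsymbol\gamma\in\Q^k$ satisfies $\boldsymbol\gamma\cdot\bz\ge g(\bz)$ for all $\bz\ge\zero$. By Farkas' Lemma, $\boldsymbol\gamma=\sum_{\ba\in A(g)}\theta_\ba\ba+\boldsymbol\nu$ for rational $\theta_\ba\ge0$ with sum $1$ and rational $\boldsymbol\nu\ge\zero$. Thus, identically in $\bx$ and $y$, the quantity $\boldsymbol\gamma\cdot\bx-y+K$ is a nonnegative rational combination of the coordinates of $\br_g(\bx,y)$. This has two consequences.
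\begin{enumerate}
\item[(i)] If $g\le g'$, there is a nonnegative rational matrix $\Lambda$ with $\br_{g'}(\bx,y)=\Lambda\br_g(\bx,y)$ for all $\bx,y$. We fix one such matrix for each pair $g\le g'$ among the functions $g_\bu$.
\item[(ii)] For each $\bu$ and each residue class modulo $P$ there is an upward-closed set $U$ of real vectors such that, for $\bx\in\Cell(\bu)$ in that class, $y+1\le f(\bx)$ if and only if $\br_{g_\bu}(\bx,y)\in U$. To see this, write $y+1\le f(\bx)$ as the conjunction, over the functions \eqref{eq:quilt}, of the inequalities $\boldsymbol\gamma\cdot\bx-y+K\ge K+1-\beta(\bx\bmod P)$.
\end{enumerate}
Let $D$ be a common denominator for the entries of all these matrices and all pieces of the $g_\bu$.

\medskip\noindent\textbf{Species.}
A finite control records the vector $\bu$ with $\bx\in\Cell(\bu)$, the residue $\bx\bmod P$, and the list $g^1\le\dots\le g^J=g_\bu$ of the distinct functions met so far. By Lemma~\ref{lem:chain}, $J\le R$. Let $\Lambda_j$ be the matrix from (i) for the pair $g^j\le g^{j+1}$.

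Two species suffice for the control, by a standard encoding (compare~\cite{HP79}). Number its states $0,\dots,Q$ and represent state $i$ by $iE+(Q-i)E'$. A reaction that has these molecules among its reactants is applicable only in state $i$. Each reaction described below consumes the current control state and produces the next one.

There are also $R$ \emph{banks} of $R+k$ species each. Bank $j\le J$ uses one species for each coordinate of $\br_{g^j}$, and $\bh_j$ denotes its vector of counts. The later banks are empty. We maintain the invariant
\begin{equation}\label{eq:banks}
\br_{g^J}(\bx,y)=\sum_{j=1}^J D^{-j}\Lambda_{J-1}\cdots\Lambda_j\,\bh_j,
\end{equation}
where an empty product is the identity.

\medskip\noindent\textbf{Reactions.}
The leader produces the initial control state, with $J=1$, and puts $D\,\br_{g^1}(\zero,0)$ in bank~$1$. The other reactions are of three kinds.
\begin{itemize}
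\item \emph{Read.} Consume a copy of $X_i$ and update the control. If $g_\bu$ changes, append the new function to the list; by (i), this preserves \eqref{eq:banks} for the old $\bx$. Then, with the updated $J$, add the nonnegative integer vector $D^J\bigl((a_i)_{\ba\in A(g^J)},\be_i\bigr)$ to bank $J$.
\item \emph{Forward.} For $j<J$, consume one molecule from bank $j$, and add the corresponding column of $D\Lambda_j$ to bank $j+1$.
\item \emph{Release.} Let $U$ be the set from (ii) for the current control state. If $D^{-J}\bh_J\in U$ and $\bh_J\ge D^J(\one,\zero)$, subtract $D^J(\one,\zero)$ from bank $J$ and produce one $Y$. The condition defines an upward-closed set of integer vectors. So it is implemented by finitely many reactions, one for each minimal element, with that element among the reactants.
\end{itemize}
Each reaction preserves \eqref{eq:banks}, and none consumes $Y$.

\medskip\noindent\textbf{Correctness.}
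All terms in \eqref{eq:banks} are nonnegative, so $D^{-J}\bh_J\le\br_{g^J}(\bx,y)$. By (ii), a release can occur only if $y+1\le f(\bx)$. Since $f$ is nondecreasing, the output never exceeds the value of $f$ on the full input.

From any reachable configuration, we can read the remaining input and forward all molecules to bank $J$. Then $D^{-J}\bh_J=\br_{g^J}(\bx,y)$. If $y<f(\bx)$, this vector is in $U$, and $\ba\cdot\bx-y+K\ge f(\bx)-y\ge1$ for every piece $\ba$ of $g^J$. So a release is applicable. Repeating it brings the output to $f(\bx)$, where it is stable.

There are $R(R+k)+k+4$ species, and $k\le s$.
\end{proof}

\subsection{From Linear Programs to CRNs}

The next CRN solves a linear program by local improvement. Its improving moves form a test set in the sense of Graver~\cite{Gra75}.

\begin{lemma}\label{lem:lp-upper}
If $g$ is a min-linear function of $k$ variables, then $\lfloor g\rfloor$ is stably computed by a leaderless output-oblivious CRN with $\lp(g)+k+2$ species.
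\end{lemma}

\begin{proof}
Let $W=\{\bw:A\bw\ge\bb,\ A'\bw=\bb'\}$ and the matrix $\Pi$ of the map $\pi$ be as in the definition of $\lp(g)$, with $r=\lp(g)$ inequalities. Let $E$ be the set of $(\bx,\bz,v)\in\R^k\times\R^r\times\R$ for which some real vector $\bz'$ satisfies
\[
A^{\mathsf T}\bz+A'^{\mathsf T}\bz'=\Pi^{\mathsf T}\bx,\qquad v=\bb\cdot\bz+\bb'\cdot\bz'.
\]
Then $E$ is a rational linear subspace. By linear programming duality,
\begin{equation}\label{eq:dual}
g(\bx)=\max\{v:(\bx,\bz,v)\in E,\ \bz\ge\zero\}\qquad\text{for all }\bx\ge\zero.
\end{equation}
The feasible region in \eqref{eq:dual} contains no line, because $\bz\ge\zero$ and $v$ is bounded above. So the maximum is attained at a vertex. By Cramer's rule there is an integer $D\ge1$ such that, for every $\bx\in\N^k$, the maximum for $D\bx$ is attained at an integer point. Let $(\bz^{i},g(D\be_i))$ be such a point for $\bx=\be_i$.

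Call $\bz\in\N^r$ \emph{improvable} if $(\zero,\bz'-\bz,\eta)\in E$ for some $\bz'\in\N^r$ and some integer $\eta\ge1$. The improvable vectors form an upward-closed set. For each of its finitely many minimal elements $\bz$, fix such $\bz'$ and $\eta$.

The species are $X_1,\dots,X_k$, $Z_1,\dots,Z_r$, $V$ and $Y$, and we identify $\bz$ with $\sum_l z_lZ_l$. The reactions are
\[
X_i\to\bz^{i}+g(D\be_i)\,V,\qquad \bz\to\bz'+\eta V\quad(\bz\text{ minimal improvable}),\qquad D\cdot V\to Y.
\]
Let $\bx$ be the input consumed so far, and let $\bz$, $v$ and $y$ be the current counts. Every reaction preserves the property $(D\bx,\bz,v+Dy)\in E$. So $v+Dy\le Dg(\bx)$ by \eqref{eq:dual}. Each improving reaction increases $v+Dy$ and no reaction decreases it, so every execution is finite.

In a terminal configuration, all input has been consumed and $\bz$ is not improvable. Comparing with an integer optimum for $D\bx$ shows that $v+Dy=Dg(\bx)$. Also $v<D$, so $y=\lfloor g(\bx)\rfloor$.
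\end{proof}

\subsection{Small CRNs That Consume Their Output}

The proofs of the next two lemmas are in Appendices~\ref{app:mu} and~\ref{app:matching}. The first uses a binary counter whose bits switch multiples of $x_2$ on and off. The second searches for a matching together with a certificate of its optimality.

\begin{lemma}\label{lem:mu-upper}
The function $\mu_N$ is output-oblivious. For $N=2^m$ with $m\ge1$, it is stably computed by a bimolecular CRN of size $O(m)$.
\end{lemma}

\begin{lemma}\label{lem:matching-upper}
For even $m$, the minimum cost of a perfect matching in $K_m$ is stably computed by a bimolecular CRN of size $O(m^3)$.
\end{lemma}

\section{Proof of the Lower Bounds}\label{sec:lower}

Section~\ref{sec:impossibility} proves two lower bounds for $\mu_N$. Section~\ref{sec:crn-to-lp} extracts a linear program from a non-overshooting CRN. Section~\ref{sec:final} assembles the main results.

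\subsection{Impossibility Lemmas}\label{sec:impossibility}

Let $\C$ stably compute $\mu_N$. Apply the Pumping Lemma with $N$ stages, taking $\bd_j=(1,0)$ and $\bp_j=(0,1)$ at each stage. Then $\bb_j$ has first coordinate $j$, and $\bq_j=(0,\lambda_j)$ for some integer $\lambda_j\ge1$. Taking $i=j$ in (P3) gives
\begin{equation}\label{eq:slope}
\bv_j(Y)=j\lambda_j\qquad(1\le j\le N).
\end{equation}

\begin{lemma}\label{lem:log}
Every CRN that stably computes $\mu_N$ has at least $\log_2N$ species.
\end{lemma}

\begin{proof}
Suppose that $\supp\bv_i=\supp\bv_j$ for some $i<j$. By (P3),
\[
\bv_i(Y)=\mu_N(\bb_j+\bq_i)-\mu_N(\bb_j)=j\lambda_i,
\]
which contradicts \eqref{eq:slope}. So the pumps have $N$ distinct supports, and $2^{|\spec|}\ge N$.
\end{proof}

For non-overshooting CRNs we need one more observation, which is the replay argument of~\cite{CHC18,SHD19}.

\begin{lemma}\label{lem:replay}
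Let a non-overshooting CRN stably compute $f$. If $\bc$ is reachable on input $\bx$, $\bc'$ is reachable on input $\bx'$, and $\bc'\ge\bc$, then $f(\bx')-f(\bx)\ge\bc'(Y)-\bc(Y)$.
\end{lemma}

\begin{proof}
Some sequence of reactions takes $\bc$ to a configuration with $f(\bx)$ copies of $Y$. The same sequence takes $\bc'$ to one with $f(\bx)+\bc'(Y)-\bc(Y)$ copies, and this number is at most $f(\bx')$.
\end{proof}

\begin{lemma}\label{lem:linear}
Every non-overshooting CRN that stably computes $\mu_N$ has at least $N$ species.
\end{lemma}

\begin{proof}
We show that $\bv_1,\dots,\bv_N\in\N^\spec$ are linearly independent. If they are not, there are integers $\alpha_1,\dots,\alpha_l$ with $\alpha_l>0$ and $\sum_{j\le l}\alpha_j\bv_j=\zero$. Here $l\ge2$, since $\bv_1\ne\zero$ by \eqref{eq:slope}. Put $n_j=|\alpha_j|$.

First consider stage $l$. By (P2), the configuration
\[
\bc_l+\sum_{j\le l}n_j\bv_j=\bc_l+\sum_{j\le l}(n_j+\alpha_j)\bv_j
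\]
is reachable on two inputs. Both have first coordinate $l$, and their second coordinates differ by $\sum_{j\le l}\alpha_j\lambda_j$. The function $\mu_N$ takes the same value on both, so
\begin{equation}\label{eq:balance}
\sum_{j\le l}\alpha_j\lambda_j=0.
\end{equation}
Now consider stage $l-1$, and let
\[
\bc=\bc_{l-1}+\sum_{j<l}(n_j+\alpha_j)\bv_j,\qquad \bc'=\bc_{l-1}+\sum_{j<l}n_j\bv_j=\bc+\alpha_l\bv_l.
\]
By (P2) these are reachable on inputs $\bx$ and $\bx'$ with first coordinate $l-1$. By \eqref{eq:balance}, $x_2'-x_2=-\sum_{j<l}\alpha_j\lambda_j=\alpha_l\lambda_l$. Hence
\[
\mu_N(\bx')-\mu_N(\bx)=(l-1)\alpha_l\lambda_l<l\,\alpha_l\lambda_l=\bc'(Y)-\bc(Y).
\]
Since $\bc'\ge\bc$, this contradicts Lemma~\ref{lem:replay}.
\end{proof}

\subsection{From CRNs to Linear Programs}\label{sec:crn-to-lp}

The variables of our linear program are prices for the species and for the inputs. Species prices are nonnegative, the output is worth at least $1$, and each pump is worth exactly as much as the input it uses.

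\begin{lemma}\label{lem:lp-lower}
If a non-overshooting CRN with $s$ species stably computes a function $f$ with scaling limit $g$, then $\lp(g)\le s$.
\end{lemma}

\begin{proof}
For $\ba\in A(g)$ let $\Gamma_\ba=\{\bx\ge\zero:g(\bx)=\ba\cdot\bx\}$. These are rational polyhedral cones with nonempty interior, and they cover $\R_{\ge0}^k$. Choose $\bp_1,\dots,\bp_J\in\N^k$ so that each cone is generated by some of these vectors. Let $T$ be such that $f-g$ is bounded on $\{\bx\ge T\one\}$. Apply the Pumping Lemma with $\bd_1=T\one$ and all other $\bd_j=\zero$. Taking $i=j$ in (P3) and letting $n\to\infty$ gives $\bv_j(Y)=g(\bq_j)$. Define
\[
W=\{(\bw,\boldsymbol\gamma)\in\R^\spec\times\R^k:\ \bw\ge\be_Y,\ \ \bw\cdot\bv_j=\boldsymbol\gamma\cdot\bq_j\text{ for all }j\},\qquad \pi(\bw,\boldsymbol\gamma)=\boldsymbol\gamma.
\]
This polyhedron has $s$ inequalities. Two claims show that the minimum of $\boldsymbol\gamma\cdot\bx$ over $W$ is $g(\bx)$ for all $\bx\ge\zero$.

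\medskip\noindent\textbf{Claim 1.} \emph{If $(\bw,\boldsymbol\gamma)\in W$, then $\boldsymbol\gamma\cdot\bx\ge g(\bx)$ for all $\bx\ge\zero$.}

\smallskip
We have $\boldsymbol\gamma\cdot\bq_j=\bw\cdot\bv_j\ge\bv_j(Y)=g(\bq_j)$ for each $j$. Every $\bx\ge\zero$ is a nonnegative combination of vectors $\bq_j$ from a single cone $\Gamma_\ba$, and $g$ is linear on that cone. The claim follows.

\medskip\noindent\textbf{Claim 2.} \emph{Every piece $\ba\in A(g)$ belongs to $\pi(W)$.}

\smallskip
If not, then no $\bw'\ge\zero$ satisfies $\bw'\cdot\bv_j=\ba\cdot\bq_j-\bv_j(Y)$ for all $j$. By Farkas' Lemma there are integers $\alpha_j$ such that the vectors $\bz=\sum_j\alpha_j\bv_j$ and $\boldsymbol\delta=\sum_j\alpha_j\bq_j$ satisfy
\begin{equation}\label{eq:farkas}
\bz\ge\zero\qquad\text{and}\qquad\bz(Y)>\ba\cdot\boldsymbol\delta.
\end{equation}
Choose integers $n_j\ge|\alpha_j|$ such that $\bx=\sum_jn_j\bq_j$ and $\bx+\boldsymbol\delta$ both lie in $\Gamma_\ba$. This is possible because the sum of the generators of $\Gamma_\ba$ lies in its interior, so we can add a large constant to the $n_j$ for those generators.

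For $t\in\N$, (P2) shows that $\bc=\bc_J+t\sum_jn_j\bv_j$ is reachable on input $\bb_J+t\bx$, and that $\bc+t\bz$ is reachable on input $\bb_J+t(\bx+\boldsymbol\delta)$. By Lemma~\ref{lem:replay},
\[
f\bigl(\bb_J+t(\bx+\boldsymbol\delta)\bigr)-f(\bb_J+t\bx)\ge t\,\bz(Y).
\]
Dividing by $t$ and letting $t\to\infty$ gives $\ba\cdot\boldsymbol\delta=g(\bx+\boldsymbol\delta)-g(\bx)\ge\bz(Y)$. This contradicts \eqref{eq:farkas}.
\end{proof}

\subsection{Proofs of the Main Results}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:composition}]
Let $N=2^{2^n}$. Lemma~\ref{lem:downstream} gives the CRN for $h_N$. Given a CRN for $h_N\circ\sub$, add $N$ copies of $X_2$ to its initial context. The result stably computes $\mu_N(x_1,x_3)$ with the same species. Lemmas~\ref{lem:log} and~\ref{lem:linear} give the bounds $\log_2N=2^n$ and $N=2^{2^n}$.
\end{proof}

The second bound is not vacuous: Appendix~\ref{app:mu} notes that $h_N\circ\sub$ is output-oblivious.

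\begin{remark}\label{rem:diff}
The proofs of Lemmas~\ref{lem:pump} and~\ref{lem:log} remain valid when the output is any linear function of the configuration, such as a difference $Y^P-Y^C$. Suppose that a CRN computes $h_N$ with its second input given as a nonnegative difference $X_2^P-X_2^C$. Put $N$ copies of $X_2^P$ in its initial context, let each $\bd_j$ add one $X_1$ and one $X_2^C$, and let each $\bp_j$ add one $X_3$. The difference stays nonnegative through all $N$ stages, and the proof of Lemma~\ref{lem:log} applies. So every version of $\D_n$ in diff-representation has at least $2^n$ species.
\end{remark}

\begin{remark}\label{rem:unbounded}
For any $N\ge1$, the two reactions $S+C\rightleftharpoons F+C+NB$ have the reachability property of Lemma~\ref{lem:MM}. Using them in place of $\M_n$ gives an output-oblivious CRN for $h_N$ whose number of species does not depend on $N$. The function $h_N\circ\sub$ still needs $\log_2N$ species.
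\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
The upper bound is Lemma~\ref{lem:repair}. For the lower bound, take $f=\mu_{2^m}$ and apply Lemmas~\ref{lem:mu-upper} and~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Combine Lemmas~\ref{lem:lp-lower} and~\ref{lem:lp-upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Let $\mathcal P\subseteq\R^k$, with $k=\binom m2$, be the convex hull of the incidence vectors of the perfect matchings of $K_m$. The function in question is $g(\bx)=\min_{\ba\in\mathcal P}\ba\cdot\bx$. It is min-linear and takes integer values on $\N^k$, so it is output-oblivious by Lemma~\ref{lem:lp-upper}. Lemma~\ref{lem:matching-upper} gives the small CRN.

Rothvoss~\cite{Rot17} proved that every polyhedron with a linear projection onto $\mathcal P$ needs $2^{\Omega(m)}$ inequalities. Let $W$ and $\pi$ attain $\lp(g)$. The polyhedra $\pi(W)+\R^k_{\ge0}$ and $\mathcal P+\R^k_{\ge0}$ are upward closed, and each nonnegative linear function has the same minimum on both. So they are equal. Moreover, $\mathcal P$ consists of the points of $\mathcal P+\R^k_{\ge0}$ with coordinate sum $m/2$. Hence $\mathcal P$ is a projection of a polyhedron with $\lp(g)+k$ inequalities. It follows that $\lp(g)\ge2^{\Omega(m)}-\binom m2$, and Lemma~\ref{lem:lp-lower} completes the proof.
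\end{proof}

\section{Conclusions and Future Work}

Stably computing CRNs cannot be repaired for composition at polynomial cost. One subtraction in front of a small CRN can force exponentially many species, however the composition is implemented. Making a CRN output-oblivious costs $2^{\Theta(s)}$ species in the worst case, and for min-linear functions the cost is determined by linear programming. A library of molecular modules should therefore be designed for composition from the start, since this property cannot in general be added cheaply afterwards.

We have not proved an upper bound on size that matches Theorem~\ref{thm:composition}, and the upper bounds in Theorems~\ref{thm:repair} and~\ref{thm:lp} do not control the number or order of reactions. Versions of these bounds for bimolecular CRNs would be useful. It would also be interesting to extend Theorem~\ref{thm:lp} to a formula for the number of species of every output-oblivious function. Lemma~\ref{lem:linear} shows that the scaling limit alone is not enough, since that of $\mu_N$ is linear.

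Finally, the exponential lower bound for composition uses an upstream function that is not monotone. We do not know whether composition is cheap when the upstream function is nondecreasing but not output-oblivious, as is the case for the maximum.

\appendix

\section{Proof of Lemma \ref{lem:cells}}\label{app:cells}

A \emph{quilt-affine} function is a nondecreasing integer-valued function of the form \eqref{eq:quilt}, with $\boldsymbol\gamma\in\Q^k_{\ge0}$. Severson et al.~\cite[Theorem~5.2]{SHD19} prove that $f:\N^k\to\N$ is output-oblivious if and only if the following three conditions hold.
\begin{enumerate}
\item[(1)] $f$ is nondecreasing.
\item[(2)] For some $T_0$, $f$ is the minimum of finitely many quilt-affine functions on $\{\bx\ge T_0\one\}$.
\item[(3)] Every function obtained from $f$ by fixing one input is output-oblivious.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
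We obtain the representation by induction on $k$, the case $k=0$ being trivial. Note that coordinates outside $I(\bu)$ are constant on $\Cell(\bu)$, so their contribution to $\boldsymbol\gamma\cdot\bx$ can always be moved into $\beta$. In particular, a representation for $T$ and $P$ yields one for any larger $T$ and any multiple of $P$.

Apply the induction hypothesis to the finitely many functions obtained by fixing some $x_i$ to a value below $T_0$. Let $T\ge1$ be at least $T_0$ and at least each of their thresholds. Let $P$ be a common multiple of their periods and of the periods in (2). If $\bu\ge T_0\one$, then (2) gives the representation on $\Cell(\bu)$. Otherwise some $x_i$ is fixed to $u_i<T_0$ on $\Cell(\bu)$, and the induction hypothesis gives it.

Each $\beta$ takes finitely many values, so $f-g_\bu$ is bounded on $\Cell(\bu)$. Let $\bu\le\bu'$, so that $I(\bu)\subseteq I(\bu')$. Let $\bz\in\N^k$ be supported on $I(\bu)$. For all $t\in\N$ we have $\bu+t\bz\in\Cell(\bu)$ and $\bu'+t\bz\in\Cell(\bu')$. Dividing $f(\bu+t\bz)\le f(\bu'+t\bz)$ by $t$ and letting $t\to\infty$ gives $g_\bu(\bz)\le g_{\bu'}(\bz)$. By homogeneity and continuity, this holds for all real $\bz\ge\zero$ supported on $I(\bu)$. It extends to all $\bz\ge\zero$, because $g_\bu$ ignores the other coordinates and $g_{\bu'}$ is nondecreasing.
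\end{proof}

\section{Proof of Lemma \ref{lem:mu-upper}}\label{app:mu}

\begin{proof}
For an output-oblivious CRN, write $L_0=L$ and $A_0=X_2$, and take
\[
L_{j-1}+X_1\to L_j+K_j,\qquad K_j+A_{j-1}\to K_j+A_j+Y\qquad(1\le j\le N).
\]
Each copy of $X_2$ climbs to level $\min(x_1,N)$ and produces one $Y$ per step.

The same idea computes $h_N\circ\sub$. That function is $x_3$ times a slope in $\{0,\dots,N\}$, and the slope is a nondecreasing function of $\min(x_1,N+1)$ and $\min(x_2,N+1)$. The leader tracks these two numbers and produces $K_j$ once the slope is at least $j$.

Now let $N=2^m$. In the reactions below, $i$ ranges over all values for which every index lies in $\{0,\dots,m\}$. The first group creates $N$ tickets $T_0$, and counts the copies of $X_1$ that obtain a ticket. Here $O_i$ and $I_i$ mean that bit $i$ is $0$ or $1$, and $C_i$ is a carry:
\begin{gather*}
L\to T_m+O_0+\dots+O_m,\qquad T_i\to2T_{i-1},\qquad T_0+X_1\to C_0,\\
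C_i+O_i\to I_i,\qquad C_i+I_i\to O_i+C_{i+1}.
\end{gather*}
The second group gives each bit its own copy of the second input, and switches that copy on or off:
\[
X_2\to A_0+\dots+A_m,\qquad I_i+A_i\to I_i+A_i'+U_i,\qquad O_i+A_i'\to O_i+A_i+V_i.
\]
The third group adjusts the output:
\[
U_i\to2U_{i-1},\qquad V_i\to2V_{i-1},\qquad U_0\to Y,\qquad V_0+Y\to\emptyset.
\]
The size is $O(m)$. The first group fires finitely often. The second fires finitely often between changes of the bits, and hence the third also fires finitely often. So every execution is finite, and it suffices to check the terminal configurations.

Write $\#Z$ for the count of a species $Z$. The sum $\sum_i2^i(\#I_i+\#C_i)$ is the number of tickets used, which is at most $2^m$. So $I_m$ and $C_m$ are never both present. In a terminal configuration there are therefore no carries, and the bits encode $\min(x_1,N)$. Moreover, $\#A_i'$ is $x_2$ if bit $i$ is $1$, and is $0$ otherwise. Every reaction preserves the equation
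\[
\#Y+\sum_i2^i(\#U_i-\#V_i)=\sum_i2^i\,\#A_i'.
\]
In a terminal configuration this reads $\#Y-\#V_0=\mu_N(x_1,x_2)\ge0$. Since $Y$ and $V_0$ are not both present, $\#Y=\mu_N(x_1,x_2)$.
\end{proof}

\section{Proof of Lemma \ref{lem:matching-upper}}\label{app:matching}

A \emph{certificate system} for $f:\N^k\to\N$ has variables $z_1,\dots,z_r$ ranging over $\N$, integer linear equations $A\bz+B\bx+\bd=\zero$, and \emph{exclusions} $z_iz_j=0$ with $i\ne j$. We require that it has a solution for every $\bx\in\N^k$, and that every solution has $z_1=f(\bx)$. Its size is the number of variables, inputs, equations and exclusions, plus the sum of the absolute values of the entries of $A$, $B$ and $\bd$.

\begin{lemma}\label{lem:certificate}
If $f$ has a certificate system of size $S$, then $f$ is stably computed by a bimolecular CRN of size $O(S)$.
\end{lemma}

\begin{proof}
Use a species $Z_i$ for each variable, with output $Y=Z_1$, and two species $E_e^+,E_e^-$ for each equation $e$. For an integer vector $\boldsymbol\rho$ indexed by the equations, let
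\[
[\boldsymbol\rho]=\sum_e\bigl(\max(\rho_e,0)E_e^++\max(-\rho_e,0)E_e^-\bigr).
\]
Let $A_i$ and $B_i$ denote columns of $A$ and $B$. The reactions are
\begin{gather*}
L\to[\bd],\qquad X_i\to[B_i],\qquad E_e^++E_e^-\to\emptyset,\\
G\to Z_i+[A_i],\qquad G+Z_i\to[-A_i],\qquad G\to\emptyset,\\
E_e^\pm\to E_e^\pm+G,\qquad Z_i+Z_j\to Z_i+Z_j+G\quad\text{for each exclusion }z_iz_j=0.
\end{gather*}
Once $L$ and the input have been consumed, the count of $E_e^+$ minus the count of $E_e^-$ is the $e$th coordinate of $A\bz+B\bx+\bd$, where $\bz$ is the vector of counts of the $Z_i$.

From any reachable configuration, consume $L$ and the input, delete all copies of $G$, and cancel all pairs $E_e^++E_e^-$. If $\bz$ is a solution, the configuration is now terminal and correct. Otherwise some $E_e^\pm$ remains or some exclusion is violated, so any number of copies of $G$ can be produced. Use them to change $\bz$ into a solution, then delete and cancel as before. The result is terminal and correct.
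\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching-upper}]
We give a certificate system of size $O(m^3)$. Inequalities are expressed with slack variables. A \emph{bit} is a variable $\beta$ with a partner $\bar\beta$ and the equation $\beta+\bar\beta=1$. The product of a bit $\beta$ and a variable or input $z$ is the variable $z'$ determined by
\[
z=z'+z'',\qquad z'\bar\beta=0,\qquad z''\beta=0.
\]
So each such product adds $O(1)$ to the size.

We use the Cunningham--Marsh formula~\cite{CM78} (see also~\cite[Chapter~25]{Sch03}). For nonnegative integer edge weights $\omega$, the maximum weight of a matching equals the minimum of
\[
\sum_vp_v+\sum_Uz_U\,\frac{|U|-1}{2}
\]
over nonnegative integers $p_v$, indexed by vertices, and $z_U$, indexed by vertex sets of odd size, subject to $p_u+p_v+\sum_{U\supseteq\{u,v\}}z_U\ge\omega_{uv}$ for every edge $uv$. The minimum is attained with the sets $\{U:z_U>0\}$ forming a laminar family, which has at most $2m$ members.

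The system has bits $M_e$ for the edges, with $\sum_{e\ni v}M_e=1$ for each vertex $v$. These describe a perfect matching. The output variable is $y=\sum_eM_ex_e$, and a further variable satisfies $\kappa=1+\sum_ex_e$. The weights $\omega_e=\kappa-x_e$ are positive, the graph is complete, and $m$ is even. So every maximum-weight matching is perfect, and $y$ is the minimum cost exactly when $\kappa m/2-y$ is the maximum weight.

To certify this, describe sets $U_1,\dots,U_{2m}$ by bits $\beta_{iv}$, introduce variables $p_v$, $\zeta_i$ and $t_i$, and require
\begin{gather*}
\sum_v\beta_{iv}=2t_i+1\quad\text{for each }i,\\
p_u+p_v+\sum_i\beta_{iu}\beta_{iv}\zeta_i\ge\kappa-x_{uv}\quad\text{for each edge }uv,\\
2\sum_vp_v+\sum_i\Bigl(\sum_v\beta_{iv}\zeta_i-\zeta_i\Bigr)=m\kappa-2y.
\end{gather*}
By the formula, these constraints can be satisfied if and only if the chosen matching has minimum cost; unneeded sets can be taken to be singletons with $\zeta_i=0$. There are $O(m^3)$ products, and the total size is $O(m^3)$. Lemma~\ref{lem:certificate} now gives the CRN.
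\end{proof}

\end{document}
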